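\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Algebraic obstructions for dense families of graphs]{Algebraic obstructions for dense families of graphs}
\author{Claude}
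\date{Autonomous unpublished manuscript}

\begin{abstract}
A family $\cA$ of graphs smashes a collection of small graphs if some fixed graph can be completed to a member of $\cA$ by each of them. We show that the density which forces $\cA$ to smash the single edges of a graph $G$ is exactly $1-1/(\chi(G)-1)$. Thus Ramsey's theorem has no density version for families, already for triangles. Next we address a problem of Dodos, Tyros and Valettas. For every $k\ge3$ we construct a family that does not smash all graphs on $k$ vertices, although it is Gowers uniform of every order and has the random count for every smaller collection. These constructions rest on linear relations. We prove, for every alphabet and every dimension, that no fixed linear relation can produce a counterexample to the density polynomial Hales--Jewett conjecture, and we verify the conjecture in a range of densities below the trivial one. The full conjecture is not proved here.
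\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The density polynomial Hales--Jewett conjecture of Bergelson \cite{Ber96} would unify the density Hales--Jewett theorem \cite{FK91} and the polynomial Hales--Jewett theorem \cite{BL99}. Gowers \cite{Go09} observed that its first nonlinear case is essentially a statement about dense families of graphs. This leads to two basic questions. Which configurations must a dense family of graphs contain? And what does it mean for such a family to be quasirandom?

Dodos, Tyros and Valettas \cite{DTV} proposed an answer to the second question, modelled on the $4$-cycle condition of Chung, Graham and Wilson \cite{CGW89}. They proved that a dense family satisfying their condition contains a graph $W$ together with all its one-edge extensions inside a large set of vertices. Our aim is to find out how much of this survives without quasirandomness, and how much more quasirandomness can give. Both answers come from one class of algebraic examples, and we then ask whether examples of this kind threaten the conjecture itself.

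\subsection{Patterns}
Graphs are identified with their edge sets. We write $\cG_n$ for the set of graphs on $[n]\coloneqq\{1,\dots,n\}$, and $\mu$ for the uniform probability measure on a finite set.

\begin{defn}[Patterns and smashing]\label{d1}
A \emph{pattern} is a nonempty set $\cS\subseteq\cG_m$, for some $m$. Given $\cA\subseteq\cG_n$ and an injection $\iota\colon[m]\to[n]$, set
\[ t(\cS,\cA,\iota)\coloneqq\mathbb{P}\big(W\cup\iota(H)\in\cA\text{ for every }H\in\cS\big), \]
where $W$ is uniform among the graphs on $[n]$ with no edge inside $\iota([m])$.
\begin{enumerate}
\item[(i)] We say that $\cA$ \emph{smashes} $\cS$ if $t(\cS,\cA,\iota)>0$ for some $\iota$.
\item[(ii)] The \emph{threshold} $\pi(\cS)$ is the upper limit, as $n\to\infty$, of the largest density of a family $\cA\subseteq\cG_n$ that does not smash $\cS$.
\item[(iii)] A sequence $\cA_n\subseteq\cG_n$ is \emph{$\cS$-random} if $\ave_\iota\big|t(\cS,\cA_n,\iota)-\mu(\cA_n)^{|\cS|}\big|\to0$.
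\end{enumerate}
\end{defn}

The term ``smashes'' is from \cite[Remark 8.8]{DTV}. For a graph $G$ let $\cE(G)\coloneqq\{\{e\}:e\in G\}$. The condition of \cite{DTV} is a one-sided form of $\cE(C_4)$-randomness. By \cite[Theorem~1.8]{DTV}, a dense family satisfying it smashes $\{\emptyset\}\cup\cE(K_k)$.

A second notion of quasirandomness was studied in \cite{RDT26}. View $\cG_n$ as a vector space over $\ff_2$ under symmetric difference, and for $f\colon\cG_n\to\mathbb{R}$ set
\begin{equation}\label{e:gowers}
\|f\|_{U^s}^{2^s}\coloneqq\ave\prod_{\omega\in\{0,1\}^s}f(G_\omega),\qquad G_\omega\coloneqq G+\omega_1D_1+\dots+\omega_sD_s,
\end{equation}
where $G,D_1,\dots,D_s$ are independent and uniform in $\cG_n$. We call $(\cA_n)$ \emph{Gowers uniform} if $\|\mathbf{1}_{\cA_n}-\mu(\cA_n)\|_{U^s}\to0$ for every $s$.

\subsection{The exact threshold}
The empty graph can be excluded from the pattern $\{\emptyset\}\cup\cE(K_k)$ by the parity of the number of edges. There is no such obstruction for $\cE(K_k)$. Indeed, by Ramsey's theorem, if $\cG_n$ is split into a bounded number of families and $n$ is large, then one of them smashes $\cE(K_k)$. One might therefore expect every dense family to do so. In fact, nothing holds beyond what averaging and the Erd\H{o}s--Stone theorem give.

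Define the \emph{link} of $W\in\cG_n$ in $\cA$ to be the graph $\{e\notin W: W\cup\{e\}\in\cA\}$.

\begin{thm}\label{t:threshold}
For every graph $G$ with at least one edge,
\begin{equation}\label{e:threshold}
\pi\big(\cE(G)\big)=1-\frac{1}{\chi(G)-1}.
\end{equation}
More precisely, for every $r\ge2$ and every $n$ there is $\cA\subseteq\cG_n$ with $\mu(\cA)\ge1-1/r$ in which every link is $r$-colorable. There is also a Gowers uniform sequence of families with $r$-colorable links whose densities tend to $1-1/r$.
\end{thm}

For instance, one can select half of all graphs without ever selecting all three of $W\cup\{ab\}$, $W\cup\{bc\}$, $W\cup\{ac\}$, where $W$ has no edge in the triangle $abc$.

\subsection{The limits of quasirandomness}
Remark 8.8 in \cite{DTV} asks for quasirandomness conditions that force richer patterns, and Problem 8.9 there singles out the pattern $\cG_k$ of all graphs on $k$ vertices. The $4$-cycle condition already fails for graphs with two edges.

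\begin{thm}\label{t:plucker}
There is a Gowers uniform sequence $(\cA_n)$ with $\mu(\cA_n)\to1/2$ which is $\cE(G)$-random for every graph $G$ with at least one edge, and such that no $\cA_n$ smashes the pattern formed by the three perfect matchings of $K_4$.
\end{thm}

For graphs, the count of one small subgraph controls all other counts. The next theorem shows that families of graphs behave in the opposite way.

\begin{thm}\label{t:cube}
Let $k\ge3$. There is a Gowers uniform sequence $(\cA_n)$ with $\mu(\cA_n)\to1/2$ such that no $\cA_n$ smashes $\cG_k$, and yet $(\cA_n)$ is $\cS$-random for every pattern $\cS$, on any number of vertices, with at least one of the following properties.
\begin{enumerate}
\item[(i)] $|\cS|<|\cG_k|=2^{\binom k2}$.
\item[(ii)] No member of $\cS$ contains a copy of $K_k$.
\item[(iii)] Distinct members of $\cS$ have distinct sets of non-isolated vertices.
\end{enumerate}
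\end{thm}

Problem 8.9 asks for ``natural'' conditions, so it cannot be formally refuted. Theorem~\ref{t:cube} answers it negatively for conditions of the two kinds described above. Gowers norms do not suffice, even when combined with the counts of all patterns smaller than $\cG_k$. By (iii), neither do box conditions on copies of any fixed graph, however large. The bound in (i) is optimal, since a $\cG_k$-random sequence of density $1/2$ eventually smashes $\cG_k$.

\subsection{Connection with the polynomial Hales--Jewett problem}
Let $k\ge2$ and $d\ge1$. A \emph{word} is a map $[n]^d\to[k]$. A \emph{line} $\ell$ is specified by a nonempty \emph{wildcard set} $\gamma\subseteq[n]$ and a map $[n]^d\setminus\gamma^d\to[k]$. For $i\in[k]$, the word $\ell(i)$ extends this map by the letter $i$ on $\gamma^d$. Bergelson's conjecture states that for every $\delta>0$ and all large $n$, every set of words of density at least $\delta$ contains all $k$ words of some line.

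The families in Theorems \ref{t:threshold} (for $r=2$), \ref{t:plucker} and \ref{t:cube} are level sets of a function that satisfies a fixed affine equation on every copy of the pattern. Colouring theorems do not exclude such examples, since the monochromatic copies may all lie in another level set. It is thus natural to try the same construction on lines. The following identity shows that it cannot succeed. Here $[x]$ denotes the generator corresponding to $x$ in the free abelian group on the words.

\begin{thm}[Signed decomposition of a point into lines]\label{t:signed}
For every $k\ge2$ and $d\ge1$ there exist a positive integer $m=m(k,d)$, a word $y\colon[m]^d\to[k]$ and, for every nonempty $\gamma\subseteq[m]$, a line $\ell_\gamma$ with wildcard set $\gamma$, such that
\begin{equation}\label{e:signed}
[y]=\sum_{\emptyset\ne\gamma\subseteq[m]}(-1)^{|\gamma|-1}\,[\ell_\gamma(i)]\qquad\text{for every }i\in[k].
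\end{equation}
One can take $m(2,d)=d+1$.
\end{thm}

\begin{cor}\label{c:dphj}
Let $k,d,m$ be as in Theorem \emph{\ref{t:signed}}.
\begin{enumerate}
\item[(i)] Let $\Gamma$ be an abelian group, and let $C$ be a coset of a subgroup of\, $\Gamma^k$. Suppose that $\varphi\colon[k]^{[n]^d}\to\Gamma$ satisfies $\big(\varphi(\ell(1)),\dots,\varphi(\ell(k))\big)\in C$ for every line $\ell$. Then
\[ \mu\big(\{x:(\varphi(x),\dots,\varphi(x))\notin C\}\big)\le\big(1-k^{-m^d}\big)^{\lfloor n/m\rfloor}. \]
\item[(ii)] Bergelson's conjecture holds for every $\delta\ge1-(1+2^{-m})/k$. In particular, for $k=2$ it holds for every $\delta\ge\frac12-2^{-d-2}$.
\end{enumerate}
\end{cor}

Averaging alone gives the range $\delta>1-1/k$. Part (ii) goes only slightly beyond it, and we have not been able to reach all positive densities.

\subsection{Basic steps of the proofs}
We attach to each graph $G$ a vector $\psi(G)$ in a lattice, and keep the graphs at which a random linear functional of $\psi(G)$ avoids a given value. Linear dependencies among the vectors forbid patterns, while linear independence gives random counts. For Theorem \ref{t:threshold} the vector is the graph polynomial $\prod(X_a-X_b)$. Theorem~\ref{t:signed} is proved by repeated differencing, arranged so that every expression remains a combination of words.

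\subsection{Related work}
The closest precedent for our constructions is the theorem of Ellis, Ivan and Leader \cite{EIL24} that daisies have Tur\'an density bounded away from zero. They use determinants over a finite field. We use symmetric multilinear forms, which need not vanish on linearly dependent vectors. In dynamical terms, our examples are relatives of Ledrappier's three-dot system \cite{Le78}. The graph polynomial is a classical tool in colouring problems; see \cite{LL81,AT92}.

The induction in Theorem \ref{t:signed} is Bergelson's PET scheme \cite{Ber87}, which was adapted to set-polynomials in \cite{BL99}. For two letters, \eqref{e:signed} lifts to words the fact that $d+1$ differences annihilate a polynomial of degree $d$. Zelada \cite{Ze26} proved the weaker, symmetric-difference form of the two-letter conjecture for $\delta\ge\frac12-2^{-d-3}$, and showed that polynomial recurrence need not occur with the random frequency. De Rancourt, Dodos and Tyros \cite{RDT26} proved that extremal families for the case $k=d=2$ are Gowers uniform. Our examples forbid patterns with at least three members, and they do not bear on Alon's questions about graph-codes \cite{Al24}.

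\subsection{Organization of the paper}
Section \ref{s:tools} collects the tools. Theorem \ref{t:threshold} is proved in Section~\ref{s:threshold}, and Theorems \ref{t:plucker} and \ref{t:cube} in Section~\ref{s:quasi}. Section \ref{s:signed} contains the proofs of Theorem \ref{t:signed} and Corollary \ref{c:dphj}.

\section{Toolbox}\label{s:tools}

\subsection{Conditional concentration}
The following is a form of \cite[Lemma 8.1]{DTV} for an arbitrary alphabet.

\begin{lem}\label{l:conc}
Let $D_1,\dots,D_N$ be pairwise disjoint subsets of a finite set $I$, each with at most $M$ elements, and let $A\subseteq[k]^I$. There is $j\in[N]$ such that, for every $x\in[k]^{D_j}$, the section $A_x\subseteq[k]^{I\setminus D_j}$ satisfies $|\mu(A_x)-\mu(A)|\le(k^M/N)^{1/2}$.
\end{lem}

\begin{proof}
The conditional expectations of $\mathbf{1}_A-\mu(A)$ given the coordinates in $D_1,\dots,D_N$ are its projections onto $N$ pairwise orthogonal spaces of mean-zero functions. So one of them has squared $L_2$ norm at most $1/N$. Each $x$ has probability at least $k^{-M}$.
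\end{proof}

\subsection{Random functionals}
Fix an integer $r\ge2$, and let $L$ be a free abelian group of finite rank. We call $v_1,\dots,v_N\in L$ \emph{$r$-independent} if they are linearly independent in $L/pL$ for every prime $p$ dividing $r$.

\begin{fact}\label{f:indep}
If $v_1,\dots,v_N$ are $r$-independent and $\Lambda$ is uniform in $\operatorname{Hom}(L,\zz/r\zz)$, then $(\Lambda v_1,\dots,\Lambda v_N)$ is uniform in $(\zz/r\zz)^N$.
\end{fact}

\begin{proof}
The map $\Lambda\mapsto(\Lambda v_j)_j$ is a homomorphism, so it suffices to show that it is onto. If it is not, there are a prime $p$ dividing $r$ and integers $a_j$, not all divisible by $p$, such that $\Lambda(\sum_ja_jv_j)\equiv0\pmod p$ for every $\Lambda$. Then $\sum_ja_jv_j\in pL$, a contradiction.
\end{proof}

\begin{prop}\label{p:random}
For every $n$ let $L_n$ be a free abelian group of finite rank, and let $\psi_n\colon\cG_n\to L_n$ and $\theta_n\colon\cG_n\to\zz/r\zz$ be maps. Let $\mathfrak{S}$ be a (possibly empty) class of patterns. Assume the following.
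\begin{enumerate}
\item[($\mathcal{P}$1)] For every $s\ge1$, with $G_\omega$ as in \eqref{e:gowers}, the $2^s$ vectors $\psi_n(G_\omega)$ are $r$-independent with probability $1-o(1)$.
\item[($\mathcal{P}$2)] For every $\cS\in\mathfrak{S}$, if $\iota$ is a random injection and $W,W'$ are chosen independently as in Definition \emph{\ref{d1}}, then the $2|\cS|$ vectors $\psi_n(W\cup\iota(H))$ and $\psi_n(W'\cup\iota(H))$, where $H\in\cS$, are $r$-independent with probability $1-o(1)$.
\end{enumerate}
Then there are $\Lambda_n\in\operatorname{Hom}(L_n,\zz/r\zz)$ such that the families
\begin{equation}\label{e:family}
\cA_n\coloneqq\{G\in\cG_n:\Lambda_n\psi_n(G)+\theta_n(G)\ne0\}
\end{equation}
have densities tending to $1-1/r$, are Gowers uniform, and are $\cS$-random for every $\cS\in\mathfrak{S}$.
\end{prop}

\begin{proof}
Choose $\Lambda_n$ uniformly, and set $\rho\coloneqq1-1/r$ and $f\coloneqq\mathbf{1}_{\cA_n}-\rho$. By Fact~\ref{f:indep}, graphs with $r$-independent vectors belong to $\cA_n$ independently, each with probability $\rho$. Hence ($\mathcal{P}$1) gives $\ave_{\Lambda_n}\|f\|_{U^s}^{2^s}=o(1)$ for every $s$. Similarly, after expanding the square as an average over $W$ and $W'$, property ($\mathcal{P}$2) gives
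\[ \ave_{\Lambda_n}\ave_\iota\big(t(\cS,\cA_n,\iota)-\rho^{|\cS|}\big)^2=o(1)\qquad(\cS\in\mathfrak{S}). \]
We thus have countably many $[0,1]$-valued functions $q_1,q_2,\dots$ of $\Lambda_n$, each with expectation $o(1)$. (We set $q_j=0$ while $n$ is too small for it to be defined.) Then $\sum_j2^{-j}q_j$ also has expectation $o(1)$, and we select $\Lambda_n$ so that this sum tends to zero. Since $\|f\|_{U^1}=|\mu(\cA_n)-\rho|$, all assertions follow.
\end{proof}

In all our examples, ($\mathcal{P}$1) is verified with the following fact.

\begin{fact}\label{f:match}
Fix $s$. With probability $1-o(1)$, for every $\omega\in\{0,1\}^s$ there exist
\begin{enumerate}
\item[(a)] a matching that is contained in $G_\omega$, and in no $G_{\omega'}$ with $\omega'\ne\omega$, and
\item[(b)] a matching that has no edge in $G_\omega$, and has an edge in every $G_{\omega'}$ with $\omega'\ne\omega$.
\end{enumerate}
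\end{fact}

\begin{proof}
For $\omega\ne\omega'$, the graphs $G_\omega$ and $G_{\omega'}$ are independent and uniform. So with probability $1-o(1)$ every difference $G_\omega\setminus G_{\omega'}$ contains $2^{s+1}$ pairwise disjoint edges. Fewer than $2^s$ edges cannot meet all of them. We may therefore choose greedily pairwise disjoint edges, one from each $G_\omega\setminus G_{\omega'}$ for (a), and one from each $G_{\omega'}\setminus G_\omega$ for (b).
\end{proof}

\section{Proof of Theorem \ref*{t:threshold}}\label{s:threshold}

\subsection{The construction}
Let $L_n$ be the group of polynomials in $\zz[X_1,\dots,X_n]$ of degree at most $n^2$, and set
\begin{equation}\label{e:graphpoly}
\psi(G)\coloneqq\prod_{\{a<b\}\in G}(X_a-X_b).
\end{equation}
For $\Lambda\in\operatorname{Hom}(L_n,\zz/r\zz)$ let $\cA\coloneqq\{G:\Lambda\psi(G)\ne0\}$. Given $W\in\cG_n$, colour each vertex $a$ by
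\[ c_W(a)\coloneqq\Lambda\big(X_a\,\psi(W)\big)\in\zz/r\zz. \]
For every edge $\{a<b\}\notin W$ we have
\begin{equation}\label{e:key}
\Lambda\psi\big(W\cup\{ab\}\big)=\Lambda\big((X_a-X_b)\psi(W)\big)=c_W(a)-c_W(b).
\end{equation}
Therefore $c_W$ is a proper $r$-colouring of the link of $W$, whatever $\Lambda$ is.

For every prime $p$, the polynomial $\psi(G)$ is a product of nonzero elements of the domain $\ff_p[X_1,\dots,X_n]$, so it is nonzero modulo $p$. By Fact \ref{f:indep}, a uniform $\Lambda$ gives $\ave\,\mu(\cA)=1-1/r$. Hence some $\Lambda$ gives $\mu(\cA)\ge1-1/r$.

Next we check ($\mathcal{P}$1). Suppose that the conclusion of Fact \ref{f:match} holds and that $\sum_\omega a_\omega\psi(G_\omega)\equiv0\pmod p$. Fix $\omega$, and substitute $X_a$ for $X_b$ for every edge $\{a<b\}$ of the matching in part (b). This annihilates $\psi(G_{\omega'})$ for every $\omega'\ne\omega$, while every factor of $\psi(G_\omega)$ remains nonzero. So $a_\omega\equiv0\pmod p$. Proposition \ref{p:random}, with $\theta_n=0$ and $\mathfrak{S}=\emptyset$, now yields the Gowers uniform sequence.

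If $\chi(G)\ge3$, take $r=\chi(G)-1$. No link contains a copy of $G$, so $\cA$ does not smash $\cE(G)$. This proves the inequality ``$\ge$'' in \eqref{e:threshold}, which is trivial when $\chi(G)=2$.

\subsection{The upper bound}
Let $\ee>0$. By the Erd\H{o}s--Stone theorem \cite{ES46}, there is $h$ such that every graph on $h$ vertices with edge density at least $1-1/(\chi(G)-1)+\ee$ contains a copy of $G$. Let $n$ be large, and let $\cA\subseteq\cG_n$ satisfy $\mu(\cA)\ge1-1/(\chi(G)-1)+2\ee$.

Apply Lemma \ref{l:conc} to the edge sets of $\lfloor n/h\rfloor$ vertex-disjoint cliques of order $h$. We obtain $K\subseteq[n]$ with $|K|=h$ such that, for $W$ uniform among the graphs with no edge inside $K$,
\begin{equation}\label{e:sections}
\big|\mathbb{P}(W\cup H\in\cA)-\mu(\cA)\big|\le\ee\qquad\text{for every graph $H$ on $K$.}
\end{equation}
Consequently, the link of $W$ has expected edge density at least $\mu(\cA)-\ee$ inside $K$. For some $W$ it therefore contains a copy of $G$ inside $K$, and so $\cA$ smashes $\cE(G)$. This completes the proof of Theorem \ref{t:threshold}.

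\begin{rem}
For the pattern of \cite[Theorem 1.8]{DTV} and $k\ge2$ we obtain
\[ 1-\frac1{k-1}\le\pi\big(\{\emptyset\}\cup\cE(K_k)\big)\le1-\frac1k. \]
The lower bound is immediate. For the upper bound, suppose that $\cA$ does not smash this pattern, and choose $K$ as in \eqref{e:sections}. If $W\in\cA$, then its link inside $K$ is $K_k$-free, so by Tur\'an's theorem it misses a proportion at least $1/(k-1)-o(1)$ of the pairs. Here $o(1)$ refers to $h\to\infty$ and $\ee\to0$. Averaging over $W$ gives $1-\mu(\cA)\ge\mu(\cA)/(k-1)-o(1)$, as required.
\end{rem}

\begin{rem}
The obstruction persists if edges may also be deleted. Take $r=2$ and independent functionals $\Lambda,\Lambda'$. Let $\cA$ consist of all $G$ such that $\Lambda\psi(G)=1$, $\Lambda'\psi(\binom{[n]}2\setminus G)=1$ and $|G|\equiv0$ or $1\pmod4$. Its expected density is $1/8+o(1)$. For any $W$, the congruence allows only additions or only deletions of an edge. Hence, by \eqref{e:key} applied to $W$ or to its complement, the graph $\{e:W\triangle\{e\}\in\cA\}$ is bipartite.
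\end{rem}

\section{Quasirandom families}\label{s:quasi}

Throughout this section $r=2$, and all linear algebra is over $\ff_2$. In verifying ($\mathcal{P}$2) we write $U$ for the image of $\iota$, and we identify each $H$ with $\iota(H)$. With probability $1-o(1)$ there are edges
\begin{equation}\label{e:private}
f\in W\setminus W'\quad\text{and}\quad f'\in W'\setminus W\quad\text{that are disjoint from }U.
\end{equation}

\subsection{Proof of Theorem \ref*{t:plucker}}
Let $L_n$ be the group of integer polynomials of degree at most $n^2$ in $X_1,Y_1,\dots,X_n,Y_n$. For $e=\{a<b\}$ set $t_e\coloneqq X_aY_b-X_bY_a$, and let $\psi(G)\coloneqq\prod_{e\in G}t_e$ and $\theta\coloneqq0$.

By the Pl\"ucker relation, $t_{ab}t_{cd}+t_{ac}t_{bd}+t_{ad}t_{bc}\equiv0\pmod 2$ for distinct $a,b,c,d$. So if $M_1,M_2,M_3$ are the perfect matchings on these vertices and $W$ has no edge among them, then
\[ \Lambda\psi(W\cup M_1)+\Lambda\psi(W\cup M_2)+\Lambda\psi(W\cup M_3)=0. \]
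The three terms cannot all equal $1$. Thus the family \eqref{e:family} does not smash the pattern.

Substituting $(X_a,Y_a)$ for $(X_b,Y_b)$ annihilates $t_{ab}$ and no other $t_e$. Property ($\mathcal{P}$1) follows from Fact \ref{f:match}(b) exactly as in Section \ref{s:threshold}.

For ($\mathcal{P}$2), a linear relation among the relevant vectors has the form
\[ \psi(W)P+\psi(W')P'=0, \]
where $P$ and $P'$ are linear combinations of the $t_e$ with $e\subseteq U$. Make the above substitution for the edge $f$ in \eqref{e:private}. It annihilates $\psi(W)$, keeps $\psi(W')$ nonzero and does not change $P'$. Hence $P'=0$, and then $P=0$. The $t_e$ have pairwise disjoint sets of monomials, so the relation is trivial. Proposition \ref{p:random} completes the proof.

\subsection{Proof of Theorem \ref*{t:cube}}
Let $L_n$ be the free abelian group with one generator $\mathbf{e}_F$ for every $K_k$-free graph $F\in\cG_n$, including the empty graph. Set
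\[ \psi(G)\coloneqq\sum_{F\subseteq G,\ F\text{ is $K_k$-free}}\mathbf{e}_F, \]
and let $\theta(G)$ be the number of copies of $K_k$ in $G$, modulo $2$.

\subsubsection{The full pattern is not smashed}
Let $|K|=k$, and let $W$ have no edge inside $K$. For any graph $F$, the number of graphs $H$ on $K$ with $F\subseteq W\cup H$ is either $0$ or $2^{|\binom K2\setminus F|}$. So it is even unless $F\supseteq\binom K2$, and it equals $1$ for $F=\binom K2$. Summing over all graphs $H$ on $K$, we get
\[ \sum_H\psi(W\cup H)\equiv0\quad\text{and}\quad\sum_H\theta(W\cup H)\equiv1\pmod2. \]
Thus $\sum_H(\Lambda\psi+\theta)(W\cup H)=1$ for every $\Lambda$. The sum has an even number of terms, so they cannot all equal $1$. Hence the family \eqref{e:family} does not smash $\cG_k$.

\subsubsection{Independence}
A matching is $K_k$-free, since $k\ge3$. If $M$ is the matching in Fact \ref{f:match}(a), then $\mathbf{e}_M$ appears in $\psi(G_\omega)$ and in no other $\psi(G_{\omega'})$. This gives ($\mathcal{P}$1).

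Call a pattern $\cS$ \emph{separated} if, for every nonempty $\cS'\subseteq\cS$, some $K_k$-free graph $F$ is contained in an odd number of members of $\cS'$. We claim that separated patterns satisfy ($\mathcal{P}$2). Suppose that
\[ \sum_{H\in\cS'}\psi(W\cup H)+\sum_{H\in\cS''}\psi(W'\cup H)\equiv0\pmod 2 \]
for some $\cS',\cS''\subseteq\cS$ with, say, $\cS'\ne\emptyset$. Let $F$ be the graph on $U$ given by the definition, and let $f$ be as in \eqref{e:private}. The graph $F\cup\{f\}$ is $K_k$-free because $f$ is disjoint from $U$. The coefficient of $\mathbf{e}_{F\cup\{f\}}$ is odd in the first sum and zero in the second. This contradiction proves the claim.

\subsubsection{Completion of the proof}
By Proposition \ref{p:random}, it remains to show that each of (i)--(iii) implies that $\cS$ is separated. Fix a nonempty $\cS'\subseteq\cS$.

(i) As long as at least two members of $\cS'$ remain, choose an edge on which they do not all agree, and keep the smaller of the two resulting classes. After at most $\log_2|\cS'|<\binom k2$ steps one member remains. So there are disjoint sets of edges $E_0,E_1$ with $|E_0|+|E_1|<\binom k2$ such that exactly one $H\in\cS'$ contains $E_1$ and avoids $E_0$. By inclusion--exclusion,
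\[ 1=\sum_{E\subseteq E_0}(-1)^{|E|}\,\big|\{H\in\cS':E_1\cup E\subseteq H\}\big|. \]
Some term is odd. The corresponding graph $F=E_1\cup E$ has fewer than $\binom k2$ edges, so it is $K_k$-free.

(ii) Let $F$ be a member of $\cS'$ that is maximal under inclusion.

(iii) Choose $H\in\cS'$ whose set of non-isolated vertices is maximal under inclusion. Let $F\subseteq H$ be a forest with the same non-isolated vertices. Then $H$ is the only member of $\cS'$ that contains $F$.

The proof of Theorem \ref{t:cube} is complete.

\section{Signed decompositions into lines}\label{s:signed}

\subsection{Templates}
Fix $k$ and $d$. For an integer $u\ge0$, a \emph{template of order $u$} is a map $\sigma\colon([u]\cup\{*\})^d\to[k]$. Its \emph{active part} is its restriction to the tuples that contain $*$. For $e\in([u+1]\cup\{*\})^d$, let $e^*$ be the tuple obtained by replacing every occurrence of $u+1$ by $*$.

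Given an active part $\alpha$ of order $u$, we define two maps from templates of order $u$ to templates of order $u+1$ by
\begin{equation}\label{e:ops}
(S\sigma)(e)\coloneqq\sigma(e^*),\qquad
(F_\alpha\sigma)(e)\coloneqq\begin{cases}\alpha(e^*)&\text{if $e$ contains }u+1,\\ \sigma(e)&\text{otherwise.}\end{cases}
\end{equation}
Thus $S$ makes the new vertex a copy of $*$, and $F_\alpha$ fills the new tuples in a way that does not depend on $\sigma$. The active parts of $S\sigma$ and $F_\alpha\sigma$ depend only on the active part of $\sigma$, so both maps also act on active parts. Moreover,
\begin{equation}\label{e:cancel}
S\sigma=F_\alpha\sigma\quad\text{whenever the active part of $\sigma$ is $\alpha$.}
\end{equation}

Let $\Sigma_0$ be the set of the $k$ templates of order $0$, each of which is its own active part. If $\Sigma_u$ is nonempty and $\alpha_u\in\Sigma_u$ has been chosen, set
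\begin{equation}\label{e:sigma}
\Sigma_{u+1}\coloneqq\big\{S\sigma,\ F_{\alpha_u}\sigma:\sigma\in\Sigma_u\setminus\{\alpha_u\}\big\}.
\end{equation}
This is a finite set of active parts of order $u+1$.

\begin{lem}\label{l:pet}
The elements $\alpha_0,\alpha_1,\dots$ can be chosen so that $\Sigma_m=\emptyset$ for some $m\ge1$. If $k=2$, this holds with $m=d+1$.
\end{lem}

\begin{proof}
For distinct active parts $\sigma,\tau$ of the same order, let $\dist(\sigma,\tau)$ be the largest number of stars in a tuple on which they differ, and set $\dist(\sigma,\sigma)=0$. This is an ultrametric with values in $\{0,\dots,d\}$. For a set $\Sigma$ of active parts, an active part $\alpha$ and $s\in[d]$, let $w_s(\Sigma,\alpha)$ be the number of classes into which the equivalence relation ``$\dist<s$'' divides $\{\sigma\in\Sigma:\dist(\sigma,\alpha)=s\}$. We order the vectors $w\coloneqq(w_d,\dots,w_1)$ lexicographically.

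Choose $\alpha_0\in\Sigma_0$ arbitrarily. Suppose that $\alpha\coloneqq\alpha_u$ has been chosen, and set $\widehat\alpha\coloneqq S\alpha=F_\alpha\alpha$. We first show that
\begin{equation}\label{e:weight}
w(\Sigma_{u+1},\widehat\alpha)=w(\Sigma_u,\alpha).
\end{equation}
Let $\sigma\in\Sigma_u$ with $\dist(\sigma,\alpha)=s\ge1$, and let $\sigma'$ be either $S\sigma$ or $F_\alpha\sigma$. On tuples that do not contain $u+1$, the maps $\sigma'$ and $\widehat\alpha$ coincide with $\sigma$ and $\alpha$ respectively. If $e$ contains $u+1$ and at least $s$ stars, then $e^*$ has more than $s$ stars, and so $\sigma'(e)=\alpha(e^*)=\widehat\alpha(e)$. It follows that $\dist(\sigma',\widehat\alpha)=s$. It also follows that, if $\tau'$ arises in the same way from some $\tau$ with $\dist(\tau,\alpha)=s$, then $\dist(\sigma',\tau')<s$ if and only if $\dist(\sigma,\tau)<s$. This proves \eqref{e:weight}, and it shows that $\widehat\alpha\notin\Sigma_{u+1}$.

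If $\Sigma_{u+1}\ne\emptyset$, let $\alpha_{u+1}$ be an element of $\Sigma_{u+1}$ closest to $\widehat\alpha$, say at distance $s_0\ge1$. For $s>s_0$, an active part is at distance $s$ from $\alpha_{u+1}$ if and only if it is at distance $s$ from $\widehat\alpha$. By the minimality of $s_0$, the elements of $\Sigma_{u+1}$ at distance $s_0$ from $\alpha_{u+1}$ are those at distance $s_0$ from $\widehat\alpha$, with the class of $\alpha_{u+1}$ removed. So replacing $\widehat\alpha$ by $\alpha_{u+1}$ preserves $w_s$ for $s>s_0$ and lowers $w_{s_0}$ by one. By \eqref{e:weight},
\[ w(\Sigma_{u+1},\alpha_{u+1})<w(\Sigma_u,\alpha_u). \]
The lexicographic order on $d$-tuples of nonnegative integers is a well-order, so the process stops.

Finally, let $k=2$. By induction on $u\le d-1$, the set $\Sigma_u$ has two elements, and they differ exactly on the active tuples that contain all of $1,\dots,u$. For $u=d$ there are no such tuples, so $\Sigma_d$ is a singleton and $\Sigma_{d+1}=\emptyset$.
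\end{proof}

\subsection{Proof of Theorem \ref*{t:signed}}
Let $m$ and $\alpha_0,\dots,\alpha_{m-1}$ be as in Lemma \ref{l:pet}, and extend $S$ and $F_\alpha$ linearly to the free abelian groups on templates. For $i\in[k]$, let $Z_0^i$ be the template of order $0$ with value $i$, and set $Z_{u+1}^i\coloneqq(S-F_{\alpha_u})Z_u^i$. By \eqref{e:cancel}, \eqref{e:sigma} and induction, $Z_u^i$ is an integer combination of templates whose active parts lie in $\Sigma_u$. Therefore $Z_m^i=0$.

For $\gamma\subseteq[m]$, let $\sigma_{\gamma,i}$ be the template obtained from $Z_0^i$ by applying, for $u=1,\dots,m$, the map $S$ if $u\in\gamma$ and the map $F_{\alpha_{u-1}}$ if $u\notin\gamma$. Expanding $Z^i_m$ gives
\begin{equation}\label{e:expand}
\sum_{\gamma\subseteq[m]}(-1)^{|\gamma|}\,[\sigma_{\gamma,i}]=0.
\end{equation}
By \eqref{e:ops} and induction on the number of steps, $\sigma_{\gamma,i}$ equals $i$ on $(\gamma\cup\{*\})^d$, and its other values do not depend on $i$.

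Now restrict all templates to $[m]^d$. For $\gamma\neq\emptyset$, the restrictions of $\sigma_{\gamma,1},\dots,\sigma_{\gamma,k}$ are the words of a line $\ell_\gamma$ with wildcard set $\gamma$. The restriction $y$ of $\sigma_{\emptyset,i}$ does not depend on $i$. So \eqref{e:expand} becomes \eqref{e:signed}, and the proof is complete.

\subsection{Proof of Corollary \ref*{c:dphj}}
Let $I_1,\dots,I_{\lfloor n/m\rfloor}$ be disjoint intervals of $[n]$ of length $m$, each identified with $[m]$. Given one of them, $I$, and a map $z\colon[n]^d\setminus I^d\to[k]$, the words $\ell_\gamma(i)\cup z$ for $i\in[k]$ form a line on $[n]^d$. Identity \eqref{e:signed} remains true after $z$ is adjoined to every word. We also note that
\begin{equation}\label{e:sumone}
\sum_{\emptyset\ne\gamma\subseteq[m]}(-1)^{|\gamma|-1}=1.
\end{equation}

(i) Suppose that $x$ agrees with $y$ on $I_j^d$ for some $j$. By \eqref{e:signed} and \eqref{e:sumone}, the vector $(\varphi(x),\dots,\varphi(x))$ is an integer combination of elements of $C$ whose coefficients sum to $1$. So it lies in $C$. The words $x$ for which there is no such $j$ have density $(1-k^{-m^d})^{\lfloor n/m\rfloor}$.

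(ii) Suppose that $A\subseteq[k]^{[n]^d}$ contains no line. Let $\ee>0$, and let $n$ be large. By Lemma~\ref{l:conc}, we can choose $I$ among the $I_j$ so that the section of $A$ at every word on $I^d$ has density at least $\mu(A)-\ee$. For $z$ as above, let $N_\gamma(z)$ be the number of $i\in[k]$ with $\ell_\gamma(i)\cup z\notin A$. Then $N_\gamma(z)\ge1$. By \eqref{e:signed} and \eqref{e:sumone},
\[ \sum_{\emptyset\ne\gamma\subseteq[m]}(-1)^{|\gamma|-1}\big(N_\gamma(z)-1\big)=k\,\mathbf{1}[y\cup z\notin A]-1. \]
The right-hand side is $-1$ or $k-1$, so $\sum_{\gamma\ne\emptyset}(N_\gamma(z)-1)\ge1$ for every $z$. Averaging over $z$, we obtain
\[ (2^m-1)\big(k(1-\mu(A)+\ee)-1\big)\ge1, \]
that is,
\[ \mu(A)\le1-\frac1k\Big(1+\frac1{2^m-1}\Big)+\ee. \]
For small $\ee$ this is less than $1-(1+2^{-m})/k$. The case $k=2$ follows from $m(2,d)=d+1$.

\end{document}
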